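# Exact frequency, weight and damping of the quantum beat of dilute Bose polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile impurity that can bind an atom of a Bose-Einstein condensate shows a quantum beat in Ramsey interferometry. The standard approximations disagree about its frequency already at first order in the density. Here, the beat is determined in the dilute limit of an ideal condensate, for any impurity mass and without truncating the number of excitations. We prove that each nonresonant ground-state cluster of the impurity with $k$ bosons produces a spectral line, and we obtain its weight, its shift and its initial damping. The beat frequency depends on the atom-dimer scattering length, so no theory built from two-body data can reproduce it in general. The lower branch loses coherence as $\sqrt t$, with a coefficient fixed by its own energy shift.

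---

An impurity in a quantum gas is dressed by the particles around it. In a condensate, it can also capture some of them while staying coherent with its unbound state. This competition between dressing and binding is the central difficulty of the Bose polaron problem at positive scattering length.

Bose polarons have been studied by spectroscopy [1] and interferometry [2]. Morgen *et al.* observed a beat between a repulsive and an attractive branch in $^{39}$K and extracted both energies [3]. The lower energy was compatible with both the vacuum dimer and the ladder approximation [4], while the upper one exceeded the ladder result. Robens *et al.* have since observed dimer-trimer hybridization, and they describe line shapes with three-body correlations as an open problem [5].

In an ideal condensate, the signal is known exactly for a static potential [6]. For a mobile impurity, there are coherent-state calculations [7], a weak-coupling theory [8], and variational states with a few excitations [9]. An atom-dimer mean-field shift is familiar from the molecular ground state in a Fermi sea [10], and the idea that a dimer can act as a new impurity appears in Ref. [11].

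In this Letter, we turn this picture into a theorem about the Ramsey signal of a mobile impurity. Ordinary perturbation theory does not suffice. Every line lies at the edge of a continuum, its first-order dressing cloud is not normalizable, and deeper clusters may lie below it. The complete proof is in the Supplementary Information.

We consider an impurity of mass $M$, initially at rest in a zero-temperature ideal condensate of density $n$ and boson mass $m$, and set $\hbar=1$. In the frame of the impurity [12], $N$ bosons are described by

$$
H_N=\sum_i\frac{p_i^2}{2m}+\frac{(\sum_i p_i)^2}{2M}+\sum_iV(x_i)+\sum_{i<j}U(x_i,x_j). \tag{1}
$$

The potentials are real, bounded and compactly supported, and of arbitrary strength. The optional symmetric term $U$ acts when two bosons are near the impurity. It allows the three-body parameter to vary independently of $V$.

The many-body Hamiltonian $H$ in infinite volume follows from $\bigoplus_NH_N$ by the shift $b(x)\to b(x)+\sqrt n$ of the boson field. The initial state becomes the Fock vacuum $\Omega$, and the coherence function is $C(t)=\langle\Omega|e^{-iHt}|\Omega\rangle$.

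Let $E_N$ be the bottom of the spectrum of $H_N$. We say that *cluster $k$ exists* if $k=0$ or $E_k<E_{k-1}$, and denote its normalized ground state by $\psi_k$. Thus $k=0,1,2$ label the bare impurity, the dimer and the trimer. A further boson scatters from the cluster with scattering length $a_k$ and reduced mass

$$
\mu_k=\frac{m(M+km)}{M+(k+1)m}.
$$

We call the cluster *nonresonant* if this scattering problem has no bound state or resonance exactly at threshold. We write $a_0=a$, $a_1=a_{\rm ad}$ and $E_1=-E_b$.

To isolate a branch, take a smooth window $0\le\chi_k\le1$ that equals one near $E_k$ and is supported in a small, density-independent neighborhood of it. Define

$$
C_k(t)=\langle\Omega|\chi_k(H)^2e^{-iHt}|\Omega\rangle. \tag{2}
$$

This is the measured signal after a fixed band-pass filter.

**Theorem.** *Let cluster $k$ exist and be nonresonant. As $n\to0$, its line has weight*

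$$
Z_k\equiv C_k(0)=\frac{n^k}{k!}\Big(\int\psi_k\Big)^2\,[1+O(n)]. \tag{3}
$$

*If also $t\to\infty$ with $nt$ bounded, then*

$$
C_k(t)=Z_k\,e^{-i(E_k+ng_k)t}\Big[1-(1+i)\sqrt{t/t_k}+o(n\sqrt t)+o(n^2t^2)\Big], \tag{4}
$$

$$
g_k=\frac{2\pi a_k}{\mu_k},\qquad t_k=\frac{\mu_k}{16\pi n^2a_k^4}. \tag{5}
$$

*In the exceptional case that $E_k$ is also an eigenvalue of $H_{k+2}$, the last error in Eq. (4) is $O(n^2t^2)$.*

Outside the exceptional case, Eq. (4) controls the phase up to the mean-field time $t\sim1/n$, when the shift has produced a phase of order one. It resolves the damping up to $t\sim n^{-2/3}$, which is the time scale probed in Ref. [3].

Two known results provide checks. For $M=\infty$ and $U=0$, one has $\psi_k=\psi_1^{\otimes k}$ and $a_k=a$. This gives the rigidly shifted Poisson comb of Refs. [6,7]. For $k=0$ and $M=m$, the time $t_0=m/(32\pi n^2a^4)$ is the weak-coupling decoherence time of Ref. [8].

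We now turn to the beat. Suppose that $V$ has exactly one bound state and that clusters 0 and 1 are nonresonant. The two branches then exhaust the unfiltered signal at the order of the beat:

$$
\frac1T\int_0^T|C-C_0-C_1|^2\,dt=o(n^2)\qquad(n\to0,\ T\to\infty). \tag{6}
$$

Their interference contributes $2\,{\rm Re}\,C_0^*C_1$ to $|C|^2$. With the errors of Eq. (4),

$$
C_0^*C_1\simeq Z_0Z_1e^{i\omega t}\Big[1-(1-i)\sqrt{t/t_0}-(1+i)\sqrt{t/t_1}\Big],
$$

$$
\boxed{\ \omega=E_b+2\pi n\left(\frac{a}{\mu_0}-\frac{a_{\rm ad}}{\mu_1}\right)\ } \tag{7}
$$

This can be compared with the existing descriptions. The ladder approximation solves $E=n\mathcal T(E)$, where the two-body $\mathcal T$ matrix has residue $(\int V\psi_1)^2=E_b^2(\int\psi_1)^2$ at the dimer pole. It therefore always shifts the lower branch downward, by $Z_1E_b$. For $U=0$, the coherent-state ansatz reduces to the static problem with mass $\mu_0$ and shifts both branches equally. For equal masses and a range much smaller than $a$, one has $Z_1\simeq8\pi na^3$, and the predictions are:

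| Description | $(\omega-E_b)\,m/(\pi n)$ | Correct only if |
|---|---|---|
| Vacuum dimer and mean-field upper branch [3] | $4a$ | $a_{\rm ad}=0$ |
| Ladder approximation [3,4] | $12a$ | $a_{\rm ad}=-8a/3$ |
| Coherent state [7] | $0$ | $a_{\rm ad}=4a/3$ |
| Eq. (7) | $4a-3a_{\rm ad}$ | |

No two-body formula can replace Eq. (7). We prove that, at fixed $V$ and any mass ratio, $a_{\rm ad}$ increases strictly with a repulsive three-body force between resonances. In the zero-range regime, $a_{\rm ad}/a$ is a log-periodic function of $a$ with poles [13], and the beat shift inherits this Efimov dependence. For $a_{\rm ad}>0$, the lower branch lies *above* the vacuum dimer, so the ladder shift has the wrong sign. When a trimer lies just below the dimer, this is the dilute form of the level repulsion seen in Ref. [5].

The theorem also clarifies whether the lower branch is a polaron or a molecule. Reference [3] argued against a molecule because its response should scale with the impurity density. The proof shows that the normalized state selected by $\chi_1$ is the vacuum dimer on top of the condensate, up to $O(\sqrt n)$. Its weight nevertheless scales with the condensate density. At low density, the two descriptions refer to the same line.

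This line is damped, whereas it is a sharp pole in the ladder approximation. Eliminating $a_k$ from Eq. (5) relates the damping of every line to its shift $\Delta_k=ng_k$:

$$
\frac1{t_k}=\frac{\mu_k^3\,\Delta_k^4}{\pi^3n^2}. \tag{8}
$$

This relation contains no interaction parameter and can be tested without solving a three-body problem.

The damping term also affects energy measurements. It increases the slope of the repulsive phase by the fraction $\sqrt{t_a/(2\pi t)}$, where $t_a=2\mu_0a^2$. A linear phase fit thus overestimates $ng_0$ by a fraction that is independent of density. This has the sign of the excess reported in Ref. [3], although we have not reanalyzed those data.

In conclusion, we have determined the weight, position and initial damping of the cluster lines of a mobile impurity in a dilute ideal condensate, and with them the quantum beat. The results are asymptotic at fixed potentials, and the errors are not uniform near a boson-cluster resonance. They do not give error bars at the densities of Ref. [3]. Bulk boson interactions, decay into deep molecules, and the full envelope at $t\sim t_k$ remain outside the theorem.

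---

# Supplementary Information

We fix $k$ and write $\psi,E,\mu,a,g$ for $\psi_k,E_k,\mu_k,a_k,g_k$. Constants may depend on $k$, the masses, the potentials and the windows. We use the bilinear pairing $(f,f')=\langle f^*|f'\rangle$ and the Sobolev spaces $W^{j,2}$. Estimates of vectors refer to the Hilbert-space norm.

## I. Few-Body Analysis

### A. Cluster states

We use the following standard facts [14]. By the HVZ theorem, the essential spectrum of $H_N$ is $[E_{N-1},\infty)$. Hence $E$ is an isolated eigenvalue of $H_k$ and lies below the spectra of all $H_N$ with $N<k$. The ground state $\psi$ is unique and positive. It decays exponentially, pointwise together with its gradient, and in $W^{2,2}$.

The position of an additional boson relative to the center of mass of the cluster is

$$
y=x_{k+1}-X,\qquad X=\frac{m}{M+km}\sum_{i\le k}x_i .
$$

Its interaction with the cluster is $V_+=V(x_{k+1})+\sum_{i\le k}U(x_i,x_{k+1})$. With Sym the average over boson permutations, define

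$$
Jf=\sqrt{k+1}\,{\rm Sym}[\psi f(y)],\qquad Kf=\sqrt{k+1}\,{\rm Sym}[V_+\psi f(y)].
$$

In the coordinates $(x_1,\dots,x_k,y)$, the kinetic energy is that of the cluster plus $h=-\nabla_y^2/2\mu$. Therefore

$$
(H_{k+1}-E)Jf=Jhf+Kf. \tag{S1}
$$

Since $V_+$ confines $x_{k+1}$, we have $\|Kf\|^2\le{\rm const}\int e^{-c|y|}|f|^2$ for some $c>0$. Such a bound also holds with a small exponential weight on $Kf$.

Moreover, $J^\dagger J=1+S$, where $S$ collects the exchange terms. In these terms every boson coordinate occurs in a factor $\psi$. The kernel of $S$ and its first derivatives thus decay exponentially in both arguments.

### B. Boson-cluster scattering length

Consider functions $Jf+u$, where $f$ belongs to the completion of $C_c^\infty(\mathbb R^3)$ in the norm $\|\nabla f\|$, and $u\in W^{1,2}$ is symmetric. They contain no incoming wave. *Nonresonant* means precisely that no nonzero function of this form is annihilated by $H_{k+1}-E$. Channel decompositions of this kind are standard in threshold analysis [15].

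Fix a smooth radial function $\theta$ that vanishes near the origin and equals one for $|y|\ge1$.

**Lemma.** *For a nonresonant cluster, $(H_{k+1}-E)\Phi=0$ has a unique solution*

$$
\Phi=J(1+w_0)+u_0,\qquad w_0=-a\,\theta/|y|,\qquad u_0\in W^{2,2}. \tag{S2}
$$

*It is real, it defines the scattering length $a$, and*

$$
(K1,\Phi)=2\pi a/\mu=g. \tag{S3}
$$

*Proof.* Because $J^\dagger J=1+S$, every symmetric $W^{1,2}$ function can be written as $Jf+u$ with $f,u\in W^{1,2}$ and $J^\dagger u=0$. We therefore work with pairs $(f,u)$ satisfying $J^\dagger u=0$, with squared norm $\|\nabla f\|^2+\|u\|_{W^{1,2}}^2$. By Eq. (S1), the quadratic form of $H_{k+1}-E$ is

$$
\langle f|h|f\rangle+\langle u|H_{k+1}-E|u\rangle
$$

plus terms containing $S$ or $K$. The latter are compact by Sec. I A.

For $k=0$ we have $u=0$. For $k\ge1$, take a smooth partition $\sum_{i=0}^{k+1}j_i^2=1$, with $j_0$ compactly supported. For $i\ge1$, let $j_i$ be homogeneous of degree zero at infinity. Let it be supported where $|x_i|$ exceeds both the interaction range and a fixed fraction of $\max_l|x_l|$.

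On functions with this support, $H_{k+1}-E\ge c\,(1-P_i)$. Here $c$ is the spectral gap of $H_k$, and $P_i$ projects the other bosons onto $\psi$ at fixed $y$. Since $P_iu=0$, we have $P_ij_iu=P_i(j_i-1)u$. This map is compact on $W^{1,2}$, because $j_i\to1$ when boson $i$ alone moves to infinity.

The localization errors $|\nabla j_i|^2$ vanish at infinity, so they and the $j_0$ term are compact as well. Hence the form on $u$ is at least $c\|u\|^2$ up to compact terms. As the potentials are bounded, the same holds for the $W^{1,2}$ norm with a smaller constant.

The full form is thus coercive up to a compact term, and the Fredholm alternative applies. For a nonresonant cluster, it gives a unique real solution of $(H_{k+1}-E)(Jf+u)=-K1$. Set $\Phi=J1+Jf+u$. Testing against the range of $J$ gives

$$
hf=-Shf-J^\dagger K(1+f)-K^\dagger u .
$$

The right side decays exponentially in $L^2$. Hence $f$ is a multiple of $\theta/|y|$ plus a $W^{2,2}$ function. Elliptic regularity now gives Eq. (S2).

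Finally, let $f_L(y)=1-\theta(y/L)$. By Eq. (S1), $(Kf_L,\Phi)=-(Jhf_L,\Phi)$. As $L\to\infty$, the left side tends to $(K1,\Phi)$. On the right, the exchange terms vanish. So does the $u_0$ term, since $\|hf_L\|=O(L^{-1/2})$. What remains is $-\int f_L\,hw_0\to2\pi a/\mu$. ∎

### C. Dependence on the three-body force

Let $k=1$ and replace $U$ by $U+\alpha U_0$. Here $U_0$ equals one when both bosons are within unit distance of the impurity, and zero otherwise. This changes neither $\psi$ nor $J$.

Resonance solutions at two different strengths obey $(\alpha-\alpha')\langle\Xi_\alpha|U_0|\Xi_{\alpha'}\rangle=0$. Unique continuation [14] gives $U_0\Xi_\alpha\ne0$. These vectors form an orthogonal family, so at most countably many $\alpha$ are resonant. The hypothesis of the theorem is therefore generic for the dimer at every mass ratio.

Near a nonresonant $\alpha$, the solution of the Fredholm problem is analytic in $\alpha$. Differentiate

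$$
g=(K1,J1)-\big(K1,(H_2-E)^{-1}K1\big),
$$

using $\partial_\alpha K1=U_0J1$ and $\partial_\alpha H_2=U_0$. This gives $\partial_\alpha g=(\Phi,U_0\Phi)>0$, as stated in the main text.

### D. Scattering state at complex energy

For small $\eta>0$, put $\kappa=(1-i)\sqrt{\mu\eta}$ and $s=(1-a\kappa)^{-1}$, and define

$$
w=sa\Big[\kappa(1-\theta)-\theta\,\frac{e^{-\kappa|y|}}{|y|}\Big],\qquad \Xi=Jw+su_0 .
$$

Then $\|w\|=O(\eta^{-1/4})$. As $\eta\to0$, we have $w\to w_0$ uniformly, and $\nabla w\to\nabla w_0$ in $W^{2,2}$ by dominated convergence.

We can write $\Xi=s\Phi-J1+JD$, where

$$
D=1+w-s(1+w_0)=sa\,\theta\Big[\frac{1-e^{-\kappa|y|}}{|y|}-\kappa\Big].
$$

Here $|D|\le{\rm const}\cdot\eta|y|$. The function $hD-i\eta w$ vanishes for $|y|\ge1$ and is $O(\eta)$ elsewhere. Equations (S1) and (S3) give

$$
\begin{aligned}
(H_{k+1}-E-i\eta)\Xi+K1&=J(hD-i\eta w)+KD-i\eta su_0=O(\eta),\\
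(K1,J1+\Xi)&=sg+O(\eta).
\end{aligned} \tag{S4}
$$

## II. Many-Body Analysis

### A. Structure of the Hamiltonian

Put $\lambda=\sqrt n$. The condensate shift leaves the kinetic energy $\hat T$ unchanged, and

$$
H=\sum_{j=0}^4\lambda^jH^{(j)},\qquad H^{(0)}=\bigoplus_NH_N=\hat T+\hat V .
$$

For $j\ge1$, $H^{(j)}$ is bounded on each $N$-boson sector. It changes $N$ by one of $j,j-2,\dots,-j$.

Let $\mathcal D$ consist of vectors with finitely many nonzero sectors, each in $W^{2,2}$. On $\mathcal D$, $H$ is symmetric and real, so it has self-adjoint extensions. We apply $H$ only to vectors in $\mathcal D$, and all results hold for any extension.

The operator $b_0=\int b(x)\,d^3x$ is defined on exponentially decaying functions and commutes with $\hat T$. Commutation with $b_0$ replaces one factor $b^\dagger(x)$ by 1. Thus $H^{(1)}=B+B^\dagger$ with $B=[b_0,\hat V]$, and the number-conserving part of $H^{(2)}$ is $[b_0,B^\dagger]$. Also,

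$$
b_0^\dagger\psi=J1,\qquad B^\dagger\psi=K1,\qquad (H^{(0)}-E)b_0\psi=-B\psi. \tag{S5}
$$

### B. Weight of a line

Choose the support of $\chi=\chi_k$ to meet the spectra of $H_0,\dots,H_k$ only at $E$. With $R_0=(z-H^{(0)})^{-1}$, define

$$
Y_0=R_0\Omega,\qquad Y_j=R_0\sum_{l=1}^{\min(4,j)}H^{(l)}Y_{j-l}.
$$

For bounded nonreal $z$, applying $z-H$ to the partial sum shows that

$$
(z-H)^{-1}\Omega=\sum_{j\le p}\lambda^jY_j+O\big(\lambda^{p+1}|{\rm Im}\,z|^{-p-2}\big).
$$

Insert this into the Helffer-Sjöstrand formula [16],

$$
\chi(H)=-\frac1\pi\int\bar\partial\tilde\chi(z)\,(z-H)^{-1}d^2z .
$$

Here $\tilde\chi$ extends $\chi$ to a small complex neighborhood of its support, and $\bar\partial\tilde\chi$ vanishes to all orders on the real axis. The remainder contributes $O(\lambda^{p+1})$. Terms analytic in this neighborhood contribute nothing.

The vector $Y_j$ occupies sectors $N\le j$ with the parity of $j$. Up to order $k$, the only singularity is therefore the simple pole at $E$ in the $k$-boson component of $Y_k$. Taking $p=k+1$ gives

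$$
\chi(H)\Omega=\lambda^k\big[c_k\psi+\lambda\psi'+O(\lambda^2)\big],\qquad \psi'\perp\psi, \tag{S6}
$$

where $c_k$ is the residue of $(\psi,Y_k)$ at $E$.

To find $c_k$, let $\hat Y_j$ be the $j$-boson component of $Y_j$, and let $\hat Y=\sum_{j\le k}\lambda^j\hat Y_j$. Let $H^\uparrow$ be obtained from $H^{(0)}$ by shifting only the annihilation operators. In sectors $N\le k$, the recursion reads $(z-H^\uparrow)\hat Y=\Omega$.

The adjoint of $H^\uparrow$ acts as $e^{\lambda b_0}H^{(0)}e^{-\lambda b_0}$. It has the eigenvector $e^{\lambda b_0}\psi\in\mathcal D$ with eigenvalue $E$. Hence

$$
(z-E)\,(e^{\lambda b_0}\psi,\hat Y)=(e^{\lambda b_0}\psi,\Omega)=\frac{\lambda^k}{\sqrt{k!}}\int\psi .
$$

Letting $z\to E$ gives $c_k=\int\psi/\sqrt{k!}>0$. Together with Eq. (S6), this proves Eq. (3).

### C. Green's function near a line

Let $z=E+ng+i\eta$, $R=(z-H)^{-1}$ and $G=(\psi,R\psi)$. We show that, for $\eta\to0$ with $n=O(\eta)$,

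$$
(i\eta)^2G=i\eta+nga\kappa+O(n\eta^{3/4})+o(n^2/\eta). \tag{S7}
$$

In the exceptional case of the theorem, the last term is $O(n^2/\eta)$.

*First order.* Set $\Psi_1=\Xi+b_0\psi$. Equations (S4) and (S5) give

$$
r_1\equiv(H^{(0)}-E-i\eta)\Psi_1+H^{(1)}\psi=O(\eta). \tag{S8}
$$

Furthermore,

$$
\begin{aligned}
(\psi,H^{(2)}\psi)&=(J1,K1)-(\psi,B^\dagger b_0\psi),\\
(\psi,H^{(1)}\Psi_1)&=(K1,\Xi)+(\psi,B^\dagger b_0\psi).
\end{aligned}
$$

Adding these yields

$$
(\psi,H^{(2)}\psi+H^{(1)}\Psi_1)=sg+O(\eta). \tag{S9}
$$

*Dressing cloud.* The norm of $\Psi_1$ diverges as $\eta\to0$ unless $a=0$, so we treat its long-range part coherently. Write $A[f]=\int f(x)b^\dagger(x)\,d^3x$ and $A=A[w]$. Then $\Psi_1=A\psi+\xi$, with

$$
\xi=(Jw-A\psi)+su_0+b_0\psi .
$$

Since $w(x-X)-w(x)=-\int_0^1X\cdot\nabla w(x-\tau X)\,d\tau$, the first term is controlled by $\nabla w$. Thus $\xi$ converges in $W^{2,2}$ as $\eta\to0$.

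Each term of $H$ has at most two annihilation operators, so its third commutator with $A$ vanishes. Define

$$
\tilde H=H+\lambda[H,A]+\tfrac12\lambda^2[[H,A],A]=\sum_j\lambda^j\tilde H^{(j)} .
$$

With $P$ the total boson momentum and $p=-i\nabla$,

$$
[\hat T,A]=\frac{A[p^2w]}{2\mu_0}+\frac{A[pw]\cdot P}{M},\qquad [[\hat T,A],A]=\frac{A[pw]\cdot A[pw]}{M}.
$$

The other commutators contain $w$ only within the range of the potentials. On each sector, every $\tilde H^{(j)}$ therefore converges as a bounded map from $W^{2,2}$ to $L^2$.

Call a vector even or odd according to the parity of $N-k$. Using Eq. (S8),

$$
(\tilde H-z)(\psi+\lambda\xi)=-i\eta(1-\lambda A)\psi+\lambda r_1+nv_\eta+O(\lambda^3)_{\rm odd}+O(\lambda^4), \tag{S10}
$$

where $v_\eta=\tilde H^{(2)}\psi+\tilde H^{(1)}\xi-g\psi$. This vector converges to a real vector $v_0$ in the sectors $k-2$, $k$ and $k+2$. Expanding the commutators gives

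$$
(\psi,v_\eta)=(\psi,H^{(2)}\psi+H^{(1)}\Psi_1)-g-\Big(\psi,A\big\{H^{(1)}\psi+(H^{(0)}-E)\xi\big\}\Big).
$$

Only the $(k-1)$-boson component of the braces can contribute, and it vanishes by Eq. (S5). Equation (S9) then gives

$$
(\psi,v_\eta)=ga\kappa+O(\eta),\qquad (\psi,v_0)=0. \tag{S11}
$$

*Trial state.* Let $e_q=\sum_{j\le q}(\lambda A)^j/j!$ and define

$$
\Psi=e_4(\psi+\lambda\xi)\in\mathcal D,\qquad r=(H-z)\Psi+i\eta\psi .
$$

On a fixed sector, $\lambda A=O(\epsilon)$ with $\epsilon=\lambda\eta^{-1/4}$. We have $\lambda\le\epsilon$, and $n=O(\eta)$ implies $\epsilon^2=O(\lambda)$. The odd and even parts of $\Psi-\psi$ are $O(\epsilon)$ and $O(\epsilon^2)$. Also,

$$
(\psi,\Psi)=1+n(\psi,Ab_0\psi)=1+O(n\eta^{-1/4}).
$$

The exact identity

$$
He_4=e_4H+\lambda e_3[H,A]+\tfrac12\lambda^2e_2[[H,A],A]
$$

shows that $(H-z)\Psi$ equals $e_4$ applied to Eq. (S10), up to $O(\lambda\epsilon^4+n\epsilon^3)=O(n\epsilon^2)$. Put $\delta=\lambda\eta+n\epsilon$. Using $\eta\epsilon^2\le n$, we obtain

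$$
r_{\rm odd}=O(\delta),\qquad r_{\rm even}=nv_\eta+\tfrac i2n\eta A^2\psi+O(\epsilon\delta).
$$

The term containing $A^2\psi$ is $O(n\sqrt\eta)$ and orthogonal to $\psi$. Since $\epsilon\delta=n\eta^{3/4}+n^2\eta^{-1/2}$, Eq. (S11) yields

$$
\begin{aligned}
(r,\Psi)&=nga\kappa+O(n\eta^{3/4}+n^2\eta^{-1/2}),\\
r&=nv_0+O(\lambda\eta)+o(n).
\end{aligned} \tag{S12}
$$

*Error estimate.* Inserting $i\eta\psi=(z-H)\Psi+r$ in both arguments of $G$ gives the exact relation

$$
(i\eta)^2G=i\eta(\psi,\Psi)+(r,\Psi)+(r,Rr). \tag{S13}
$$

Since $\|R\|\le1/\eta$, the last term is $O(n\eta+n^2/\eta)$. This proves Eq. (S7) in the exceptional case.

Otherwise, $v_0$ is orthogonal to the kernel of $H^{(0)}-E$. Indeed, this kernel is trivial in sectors $k\pm2$ and is spanned by $\psi$ in sector $k$. Hence $v_0$ is a limit of vectors $(H^{(0)}-E)\varphi$ with $\varphi\in\mathcal D$. For each fixed $\varphi$,

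$$
\eta R(H^{(0)}-E)\varphi=-\eta\varphi+\eta R\,(z-E-H+H^{(0)})\varphi=O(\eta+\lambda).
$$

As $\|\eta R\|\le1$, it follows that $\eta\|Rv_0\|=\eta\|R^\dagger v_0\|\to0$. With Eq. (S12) and $2n\lambda\le n\eta+n^2/\eta$, this improves the bound to $(r,Rr)=O(n\eta)+o(n^2/\eta)$. Equation (S7) follows.

### D. Coherence function of a line

We convert Eq. (S7) to real time by a positivity argument familiar from the Lévy-Khintchine theorem [17]. Consider first the nonexceptional case.

Let $\sigma=n\sqrt t+n^2t^2$, and let $\nu$ be the probability distribution of $x=t(H-E-ng)$ in the state $\psi$. For fixed $\zeta$ on the positive imaginary axis, set $i\eta=\zeta/t$. Then $n=O(\eta)$, and Eq. (S7) becomes

$$
\int\frac{\zeta x}{\zeta-x}\,d\nu=\gamma\sqrt{-\zeta}+o(\sigma),\qquad \gamma=nga\sqrt{2\mu t}=\sqrt{\frac{\pi t}{2t_k}} . \tag{S14}
$$

The leading term is the same integral over the measure $d\nu'=(\gamma/\pi)\,x^{-3/2}dx$ on $x>0$. At $\zeta=i$, the integrand is $(x-ix^2)/(1+x^2)$, so

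$$
\int\frac{x\,d(\nu-\nu')}{1+x^2}=o(\sigma),\qquad \int\frac{x^2\,d(\nu-\nu')}{1+x^2}=o(\sigma). \tag{S15}
$$

Define the signed measure

$$
d\rho=\frac1\sigma\,\frac{x^2}{1+x^2}\,d(\nu-\nu').
$$

Its total mass tends to zero. Since $\gamma=O(\sigma)$, its negative part is dominated by a fixed finite measure, so its total variation is bounded. The identity

$$
\frac{\zeta x}{\zeta-x}=\frac{x}{1+x^2}+\frac{x^2}{1+x^2}\Big(\frac{1+\zeta^2}{\zeta-x}-\zeta\Big)
$$

shows that $\int d\rho/(\zeta-x)\to0$ for every $\zeta\ne i$ on the positive imaginary axis. By uniqueness of the Stieltjes transform, $\rho\to0$ vaguely. The dominated negative part and the vanishing total mass prevent any escape of mass to infinity. Thus $\int f\,d\rho\to0$ for every bounded continuous $f$.

Choose

$$
f(x)=\frac{1+x^2}{x^2}\Big(e^{-ix}-1+\frac{ix}{1+x^2}\Big).
$$

Together with Eq. (S15), this gives

$$
\int(e^{-ix}-1)\,d\nu=\frac\gamma\pi\int_0^\infty\frac{e^{-ix}-1}{x^{3/2}}\,dx+o(\sigma)=-(1+i)\sqrt{t/t_k}+o(\sigma). \tag{S16}
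$$

In the exceptional case, the argument is unchanged along sequences with $n^2t^2=o(n\sqrt t)$. Along sequences with $n\sqrt t=O(n^2t^2)$, Eq. (S15) holds with $O(\sigma)$. This bounds the total variation of $\rho$ and gives Eq. (S16) with error $O(n^2t^2)$. Every sequence has a subsequence of one of these two types.

It remains to replace $\psi$ by the normalized filtered state, which is $\psi+O(\lambda)$ by Eq. (S6). Let $\mathcal U=e^{-i(H-E-ng)t}$. Equation (S16) implies

$$
\|(1-\mathcal U)\psi\|^2=\|(1-\mathcal U^\dagger)\psi\|^2=O(\sigma).
$$

The replacement therefore changes the expectation of $1-\mathcal U$ by $O(\sqrt{n\sigma}+n)$. This is $o(\sigma)$, because $n/\sigma\le t^{-1/2}$. Equation (4) follows. ∎

### E. Signal outside the two branches

Choose disjoint windows such that $F=(1-\chi_0^2-\chi_1^2)^{1/2}$ is smooth. The expansion of Sec. II B, applied to $F-1$, gives

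$$
F(H)\Omega=\lambda\varphi+O(n),\qquad \varphi=F(H_1)H_1^{-1}V\in\mathcal D .
$$

Hence $C-C_0-C_1=n\langle\varphi|e^{-iHt}|\varphi\rangle+O(n^{3/2})$, uniformly in $t$. Let $\nu_n$ be the spectral measure of $\varphi$ for $H$. Then

$$
I_n(T)\equiv\frac1T\int_0^\infty e^{-t/T}\big|\langle\varphi|e^{-iHt}|\varphi\rangle\big|^2dt=\iint\frac{d\nu_n(x)\,d\nu_n(x')}{1+T^2(x-x')^2},
$$

which is nonincreasing in $T$.

At fixed $T_0$, Duhamel's formula gives $I_n(T_0)\to I_0(T_0)$ as $n\to0$. The measure $\nu_0$ has no atoms, because $F$ vanishes near $E_1$ and $0$, and $H_1$ has no positive eigenvalues [14]. Thus $I_0(T_0)\to0$ as $T_0\to\infty$. By monotonicity, $I_n(T)\to0$ in the joint limit $n\to0$, $T\to\infty$. This proves Eq. (6). ∎
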